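\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sR}{\mathfrak{s}(\mathbb{R})}
\newcommand{\non}{\mathsf{non}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cell}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

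\title[Convergent sequences in small compact spaces]{The minimal weight where convergent sequences disappear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fz$ be the minimal weight of an infinite compact space with no nontrivial convergent
sequence. If $\fz$ is smaller than the continuum, then there is a counterexample to Efimov's
problem. The work of Brian and Dow on upper bounds for $\fz$ leaves the following open:
\begin{quote}
Is $\fz$ bounded from above by $\fd$, by $\cof(\cM)$, or by $\non(\cN)$?
\end{quote}
We answer all three questions in the negative. We prove in ZFC that
$\min\{\fb,\cov(\cN)\}\le\fz$, and we construct a model of $\cof(\cM)<\fz$.
Both proofs find convergent sequences by attaching subbases for filters, in a Borel way,
to the points of Cantor's space.
\end{abstract}

\maketitle

\section{Introduction}

A convergent sequence is \emph{nontrivial} if its terms are distinct. All spaces in this paper
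are Hausdorff. An \emph{Efimov space} is an infinite compact space that contains neither a
nontrivial convergent sequence nor a copy of $\beta\N$. Efimov's problem, in its present form,
asks whether such a space exists in ZFC. Following Sobota, let $\fz$ be the minimal weight of
an infinite compact space without nontrivial convergent sequences (see \cite{BD}).
The space $\beta\N$ has no such sequences and its weight is $\fc$. Hence $\fz\le\fc$,
and if $\fz<\fc$, then there is an Efimov space. This is a main reason to look for upper
bounds on $\fz$.

We use the standard cardinal characteristics of the continuum \cite{BJ, Blass}.
In particular, $\fb$, $\fd$ and $\fs$ are the bounding, dominating and splitting numbers,
and $\cM$ and $\cN$ are the ideals of meager sets and of null sets.
Booth \cite{Booth} proved that $\fs\le\fz$, and an argument of Koppelberg \cite{Kop}
gives $\cov(\cM)\le\fz$ (see also \cite{Geschke}).
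On the other hand, $\fz=\aleph_1$ in the random model, by Dow and Fremlin \cite{DF},
and in the Laver model, by Dow (see \cite{BD, Dow}).
Thus neither $\cov(\cN)$ nor $\fb$ is a provable lower bound.
Improving on the bound $\cof(\cN)$ of Sobota \cite{Sobota}, Brian and Dow \cite{BD} proved that
$$\fz\le\max\{\fb,\non(\cN)\}$$
whenever the right-hand side is smaller than $\aleph_\omega$.

A set $B$ \emph{splits} a set $A$ if $A\cap B$ and $A\sm B$ are both infinite.
Brian and Dow approach $\fz$ through the cardinal $\sR$, the minimal size of a family of open
sets such that each infinite set of reals is split by one of them. They determine the place of
$\sR$ in Cicho\'n's diagram, and show in particular that $\cof(\cM)<\sR$ is consistent.
Lower bounds on $\sR$ do not pass to $\fz$, however: in the Laver model, $\fz<\sR$.
The two known lower bounds on $\fz$ both lie below $\fd$ and below $\non(\cN)$,
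and the following remained open.

\begin{prob}\label{main}
Does ZFC prove one of the inequalities $\fz\le\fd$, $\fz\le\cof(\cM)$, $\fz\le\non(\cN)$,
at least when its right-hand side is smaller than $\aleph_\omega$?
\end{prob}

We show that none of them is provable, even when the right-hand side is $\aleph_1$.

\begin{thm}\label{measure}
$\min\{\fb,\cov(\cN)\}\le\fz$. Consequently, it is consistent that $\non(\cN)=\aleph_1<\fz$.
\end{thm}

\begin{thm}\label{category}
It is consistent that $\fd=\cof(\cM)=\aleph_1$ and $\fz=\fc=\aleph_2$.
\end{thm}

A related result is Tsaban's computation of the critical cardinality of the Reznichenko
property \cite{Tsaban}. He uses Marczewski's characteristic function to turn a question on
convergence into a question on subbases for filters on $\N$, and then uses the fact that filters
with fewer than $\fb$ generators are feeble. Feebleness yields sequences of \emph{finite sets}
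that eventually meet each neighborhood of a point. By Dow's theorem, weight smaller than $\fb$
does not suffice to get convergent sequences of \emph{points}, even in compact spaces.
We make a similar translation, but we consider a whole family of subbases at once, one for each
point of Cantor's space. The convergent sequence is then found by perturbing a sufficiently
generic point.

\section{A solution of the upper bound problem}

Throughout, $\N=\{0,1,2,\dots\}$. We identify Cantor's space with $P(\N)$, which is a compact
group under the symmetric difference operation $+$. Its Haar probability measure is denoted
$\lambda$. Let $\Sigma$ be the countable set of all finite binary strings.
For $y\in P(\N)$, $y\rest n\in\Sigma$ is the initial segment of length $n$ of the characteristic
function of $y$. For $\sigma\in\Sigma$, put
$$[\sigma]=\{y\in P(\N): y\rest|\sigma|=\sigma\},\qquad
C_\sigma=\{\tau\in\Sigma:\sigma\sbst\tau\}.$$

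Let $\cA\sbst P(\Sigma)$, and assume that a set $B_a\sbst P(\N)$ is given for each $a\in\cA$.
The characteristic function of this family sends $y$ to $\{a\in\cA:y\in B_a\}$.
We enlarge its values as follows:
$$\Phi(y)=\{a\in\cA:y\in B_a\}\cup\{\Sigma\sm a:a\in\cA,\ y\notin B_a\}
\cup\{C_{y\rest n}:n\in\N\}.$$
Say that $y$ is \emph{good} if $\Phi(y)$ has the finite intersection property.
As $\bigcap_nC_{y\rest n}=\emptyset$, this means that $\Phi(y)$ is a subbase for a
nonprincipal filter on $\Sigma$. For $\sigma\in\Sigma$ and finite $I,J\sbst\cA$, write
$$\cell{\sigma,I,J}=\Bigl(C_\sigma\cap\bigcap_{a\in I}a\Bigr)\sm\bigcup_{a\in J}a,\qquad
B\cell{\sigma,I,J}=\Bigl([\sigma]\cap\bigcap_{a\in I}B_a\Bigr)\sm\bigcup_{a\in J}B_a.$$
Then the set of points that are not good is
\begin{equation}\label{bad}
\bigcup\bigl\{B\cell{\sigma,I,J}:\cell{\sigma,I,J}=\emptyset\bigr\}.
\end{equation}
The next theorem removes the compact spaces from the problem.

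\begin{thm}\label{dict}
Let $\kappa$ be an infinite cardinal. Assume that for each $\cA\sbst P(\Sigma)$ with
$|\cA|\le\kappa$ there are sets $B_a\sbst P(\N)$, $a\in\cA$, and an infinite set of good points
that is split by no $B_a$. Then $\kappa<\fz$.
\end{thm}
\begin{proof}
Let $K$ be an infinite compact space of weight at most $\kappa$. If $K$ is scattered, then it has
a nontrivial convergent sequence (see, e.g., \cite[\S3.1]{SZreal}). Otherwise, $K$ maps
continuously onto $[0,1]$ (see \cite[\S8.5]{Semadeni}). Passing to a closed subspace, we may assume that
there is a continuous surjection $f:K\to P(\N)$.

For each $\sigma\in\Sigma$ choose $p_\sigma\in K$ with $f(p_\sigma)\in[\sigma]$.
Fix a base $\cW$ for $K$ with $|\cW|\le\kappa$, and define
$$\Psi(U)=\{\sigma\in\Sigma:p_\sigma\in U\}\qquad(U\in\cW).$$
Apply the assumption to $\cA=\Psi[\cW]$. We get sets $B_a$ and distinct good points $y_n$,
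$n\in\N$, such that no $B_a$ splits $\{y_n:n\in\N\}$. Extend $\Phi(y_n)$ to an ultrafilter
$\cU_n$ on $\Sigma$, and let $q_n\in K$ be the limit of $(p_\sigma)_{\sigma\in\Sigma}$ along
$\cU_n$. For each $m$ we have $C_{y_n\rest m}\in\cU_n$, and therefore
$f(q_n)\in[y_n\rest m]$. Thus $f(q_n)=y_n$, and the points $q_n$ are distinct.

Suppose that the sequence $(q_n)$ has two different cluster points $q$ and $q'$.
Take $U\in\cW$ with $q\in U$ and $q'\notin\cl{U}$, and let $a=\Psi(U)$.
If $q_n\in U$, then $a\in\cU_n$, so $y_n\in B_a$.
If $q_n\notin\cl{U}$, then $a\notin\cU_n$, so $y_n\notin B_a$.
Each case occurs for infinitely many $n$, so $B_a$ splits $\{y_n:n\in\N\}$, a contradiction.
As $K$ is compact, $(q_n)$ converges.
\end{proof}

We first apply this with measurable sets $B_a$. Homomorphisms into measure algebras, and the
difference between their convergence in measure and their convergence almost everywhere,
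were studied in connection with Efimov's problem in \cite{DF, BNS}.
Below $\fb$, that difference can be removed by passing to a subsequence.

\begin{proof}[Proof of Theorem \ref{measure}]
Let $\kappa<\min\{\fb,\cov(\cN)\}$ be infinite, and let $\cA\sbst P(\Sigma)$ have size at most
$\kappa$. On the Boolean algebra generated by the sets $C_\sigma$, the map
$$a\mapsto\{y:y\rest n\in a\mbox{ for all but finitely many }n\}$$
is a homomorphism into the clopen subsets of $P(\N)$, and it sends $C_\sigma$ to $[\sigma]$.
The measure algebra of $\lambda$ is complete. By Sikorski's extension theorem \cite{Sikorski},
there is a homomorphism $H$ from $P(\Sigma)$ into the measure algebra such that $H(C_\sigma)$ is
the class of $[\sigma]$ for all $\sigma$. For $a\in\cA$, let $B_a$ be a Borel set in the class
$H(a)$. Then $B\cell{\sigma,I,J}$ is in the class $H(\cell{\sigma,I,J})$.
By \eqref{bad}, the points that are not good are covered by at most $\kappa$ null sets.

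For $a\in\cA$ and $n\in\N$, let
$$\Delta_{a,n}=\{y:\mbox{exactly one of $y$ and $y+\{n\}$ is in }B_a\}.$$
Each Borel set is approximated in measure by clopen sets, and a clopen set is invariant under
translation by $\{n\}$ for all large $n$. Hence $\lim_n\lambda(\Delta_{a,n})=0$.
Choose $f_a\in\NN$ such that $\lambda(\Delta_{a,n})\le2^{-k}$ whenever $n\ge f_a(k)$.
As $\kappa<\fb$, some strictly increasing $\ell\in\NN$ eventually dominates each $f_a$.
By the Borel--Cantelli lemma, each of the sets
$$\Delta_a=\{y:y\in\Delta_{a,\ell(k)}\mbox{ for infinitely many }k\}$$
is null. As $\kappa<\cov(\cN)$ and $\lambda$ is translation invariant, there is
$y\notin\bigcup_{a\in\cA}\Delta_a$ such that $y+\{n\}$ is good for all $n$.
For each $a\in\cA$ and all but finitely many $k$, we have $y+\{\ell(k)\}\in B_a$ exactly when
$y\in B_a$. So no $B_a$ splits the infinite set $\{y+\{\ell(k)\}:k\in\N\}$.
By Theorem \ref{dict}, $\kappa<\fz$.

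For the second assertion, recall that it is consistent that $\non(\cN)=\aleph_1$ and
$\fb=\cov(\cN)=\aleph_2$ \cite[\S\S7.5--7.6]{BJ}.
\end{proof}

We now turn to Theorem \ref{category}, where $\fb$, $\cov(\cN)$ and $\cov(\cM)$ must all be
$\aleph_1$. For families $\cA$ of size $\aleph_1$ there is no need to discard exceptional points.
The following recursion is of the kind used in the lifting theorem of von Neumann and Stone
\cite{vNS}.

\begin{lem}\label{borel}
If $\cA\sbst P(\Sigma)$ and $|\cA|\le\aleph_1$, then there are Borel sets $B_a$, $a\in\cA$,
for which all points of $P(\N)$ are good.
\end{lem}
\begin{proof}
Well-order $\cA$ so that, for each $a\in\cA$, the set $\cA_a$ of predecessors of $a$ is countable.
Define $B_a$ by recursion, as the complement of
$$\bigcup\bigl\{B\cell{\sigma,I,J}:\sigma\in\Sigma,\ I,J\sbst\cA_a\mbox{ finite},\
a\cap\cell{\sigma,I,J}=\emptyset\bigr\}.$$
This union is countable, so $B_a$ is Borel.

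Fix $y$, and let $\Phi_a(y)$ be defined like $\Phi(y)$, with $\cA_a$ in place of $\cA$.
By definition, $y\in B_a$ exactly when $\Phi_a(y)\cup\{a\}$ has the finite intersection property.
If $\Phi_a(y)$ has this property and $\Phi_a(y)\cup\{a\}$ does not, then
$\Phi_a(y)\cup\{\Sigma\sm a\}$ does. The property holds for $\{C_{y\rest n}:n\in\N\}$, and it is
preserved by unions of chains. By induction, it holds for $\Phi(y)$.
\end{proof}

\begin{cor}\label{reduce}
Assume that for each family of $\aleph_1$ Borel subsets of $P(\N)$ there is an infinite subset of
$P(\N)$ that is split by none of them. Then $\aleph_1<\fz$.
\end{cor}
\begin{proof}
Combine Lemma \ref{borel} with Theorem \ref{dict}.
\end{proof}

It remains to force the hypothesis of Corollary \ref{reduce} while keeping $\cof(\cM)$ small.
For $h\in\NN$ and $M,r\in\N$, define
\begin{align*}
S(h)&=\{s\sbst\N:|s\cap[0,h(i))|\le i\mbox{ for all }i\},\\
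E(M,r)&=\{u\sbst[M,\infty):|u|\le r\}.
\end{align*}
These are compact subsets of $P(\N)$, and they contain $\emptyset$.
A set $s=\{s_0<s_1<\cdots\}$, finite or infinite, is in $S(h)$ exactly when $s_i\ge h(i)$ for all
$i<|s|$. The finite members of $S(h)$ are dense in $S(h)$.

Let $\Q$ be the family of all closed sets $X\sbst P(\N)$ such that
$$x+S(h)\sbst X\quad\mbox{for some }x\in P(\N)\mbox{ and }h\in\NN.$$
We force with $\Q$, ordered by inclusion, and call its members \emph{conditions}.
Every translate of a condition is a condition.

\begin{lem}\label{basic}
Let $X\in\Q$.
\begin{enumerate}
\item For each $r$ there are $Z\in\Q$ and $M\in\N$ such that $Z+E(M,r)\sbst X$.
In particular, $Z\sbst X$.
\item For each closed $F\sbst P(\N)$ there is a condition $Y\sbst X$ such that $Y\sbst F$ or
$Y\cap F=\emptyset$.
\item If $X$ is covered by conditions $X_1,\dots,X_k$, then $\{X_1,\dots,X_k\}$ is predense
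below $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $x$ and $h$ with $x+S(h)\sbst X$.

(1) Let $M=\max\{h(0),\dots,h(r)\}$, $h'(i)=\max\{M,h(i+r)\}$, and $Z=x+S(h')$.
Take $s\in S(h')$ and $u\in E(M,r)$. Both sets are contained in $[M,\infty)$, so for $i\le r$
the set $s+u$ has no element below $h(i)$. For $i>r$ we have $h(i)\le h'(i-r)$, so $s+u$ has at
most $(i-r)+r=i$ elements below $h(i)$. Thus $s+u\in S(h)$.

(2) If $x+S(h)\sbst F$, take $Y=x+S(h)$. Otherwise there is a finite $s\in S(h)$ with
$x+s\notin F$. Choose $M$ such that $s\sbst[0,M)$ and $[(x+s)\rest M]\cap F=\emptyset$,
and let $h'(i)=\max\{M,h(i+|s|)\}$. Then $s+S(h')\sbst S(h)$, and $Y=x+s+S(h')$ is disjoint
from $F$.

(3) Let $X'\sbst X$ be a condition. By $k$ applications of (2), there is a condition
$Y\sbst X'$ that, for each $j$, is contained in $X_j$ or disjoint from $X_j$.
As $Y$ is nonempty, it is contained in some $X_j$.
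\end{proof}

Call a family $(D_t)_{t\in\Sigma}$ of subsets of $\Q$ a \emph{dense system} if
$D_t\sbst D_{t'}$ whenever $t\sbst t'$, and for all $X\in\Q$ and $t\in\Sigma$ there are
$t'\supseteq t$ and $Y\in D_{t'}$ with $Y\sbst X$. We need two examples.
A dense subset $D$ of $\Q$ gives the constant system $D_t=D$.
A name $\dot O$ for a dense open subset of $P(\N)$ gives the system
\begin{equation}\label{name}
D_t=\{Y\in\Q:Y\Vdash[t]\sbst\dot O\}.
\end{equation}
The next lemma is the main step. It handles all perturbations of a condition in at most $r$
coordinates by finitely many extensions.

\begin{lem}\label{cover}
Let $(D_t)_{t\in\Sigma}$ be a dense system. For all $r\in\N$, $X\in\Q$ and $t\in\Sigma$, there
are $t'\supseteq t$ and a condition $Z\sbst X$ such that $Z+E(0,r)$ is covered by finitely many
members of $D_{t'}$.
\end{lem}
\begin{proof}
We use induction on $r$. For $r=0$ this is the definition of a dense system.
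Assume the assertion for $r$, and let $X$ and $t$ be given.
Choose $t_0\supseteq t$ and $X'\in D_{t_0}$ with $X'\sbst X$.
By Lemma \ref{basic}(1), there are $Z_0\in\Q$ and $M$ with
$$Z_0+E(M,r+1)\sbst X'.$$
For $m=0,\dots,M-1$ in turn, apply the induction hypothesis to the condition $Z_m+\{m\}$ and the
string $t_m$, and translate the result back by $\{m\}$. This gives $t_{m+1}\supseteq t_m$ and a
condition $Z_{m+1}\sbst Z_m$ such that $Z_{m+1}+\{m\}+E(0,r)$ is covered by finitely many members
of $D_{t_{m+1}}$. Since
$$E(0,r+1)\sbst E(M,r+1)\cup\bigcup_{m<M}\bigl(\{m\}+E(0,r)\bigr),$$
we may take $Z=Z_M$ and $t'=t_M$.
\end{proof}

In what follows, a \emph{model} is a countable elementary submodel of $H(\chi)$, for a
sufficiently large regular $\chi$, that contains the forcing notion under discussion.

\begin{lem}\label{fusion}
Let $N$ be a model, $X\in\Q\cap N$, and let $c\in P(\N)$ be a Cohen real over $N$.
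There is a condition $Y\sbst X$ with the following property. For each dense system
$(D_t)_{t\in\Sigma}$ in $N$ there is $m$ such that $Y$ is covered by finitely many members of
$D_{c\rest m}\cap N$.
\end{lem}
\begin{proof}
Enumerate the dense systems in $N$ as $(D^n_t)_{t\in\Sigma}$, $n\ge1$.
We choose conditions $Z_n\in N$ and numbers $h(n)$ such that $Z_0=X$ and:
\begin{enumerate}
\item[(a)] $Z_{n+1}+E(h(n),1)\sbst Z_n$ for all $n$;
\item[(b)] for each $n\ge1$ there is $m$ such that $Z_n+E(0,n)$ is covered by finitely many
members of $D^n_{c\rest m}\cap N$.
\end{enumerate}
Given $Z_n$, use Lemma \ref{basic}(1) in $N$ to get $Z'\in\Q\cap N$ and $h(n)$ with
$Z'+E(h(n),1)\sbst Z_n$. Let $T$ be the set of all $t\in\Sigma$ for which there is a condition
$Z\sbst Z'$ such that $Z+E(0,n+1)$ is covered by finitely many members of $D^{n+1}_t$.
Then $T\in N$, and by Lemma \ref{cover} every string has an extension in $T$.
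Hence $c\rest m\in T$ for some $m$. By elementarity, a witness $Z_{n+1}$ and a finite cover can be
chosen in $N$. The members of this cover then belong to $N$ as well.

The sets $Z_n$ are compact, nonempty and decreasing. Pick $x\in\bigcap_nZ_n$, and let
$Y=x+S(h)$. It suffices to prove that
\begin{equation}\label{limit}
Y\sbst Z_n+E(0,n)\qquad\mbox{for all }n.
\end{equation}
Indeed, the case $n=0$ says that $Y\sbst X$, and the other cases give the required covers by (b).

Let $s=\{s_0<\dots<s_{k-1}\}$ be a finite member of $S(h)$. We claim that
$x+\{s_i:n\le i<k\}\in Z_n$ for all $n$. For $n\ge k$ this says that $x\in Z_n$.
For $n<k$ it follows from (a) by downward induction, because $s_n\ge h(n)$.
The remaining part of $s$ has at most $n$ elements, so $x+s\in Z_n+E(0,n)$.
The set $Z_n+E(0,n)$ is compact, and the finite members of $S(h)$ are dense in $S(h)$.
This proves \eqref{limit}.
\end{proof}

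A forcing notion is \emph{$\NN$-bounding} if each element of $\NN$ in the extension is dominated
by one from the ground model. A forcing notion $\bP$ \emph{preserves Cohen reals} if for each
model $N$, each $p\in\bP\cap N$ and each Cohen real $c$ over $N$, some $(N,\bP)$-generic
extension of $p$ forces that $c$ is a Cohen real over $N[\dot G]$.

\begin{cor}\label{pres}
$\Q$ is proper, is $\NN$-bounding, and preserves Cohen reals.
\end{cor}
\begin{proof}
Let $N$, $X$, $c$ and $Y$ be as in Lemma \ref{fusion}. Note that there are Cohen reals over each
model. If $D\in N$ is dense in $\Q$, then by Lemma \ref{basic}(3) a finite subset of $D\cap N$ is
predense below $Y$. Thus $Y$ is $(N,\Q)$-generic, and $\Q$ is proper.

Given a name $\dot f$ for an element of $\NN$, choose $N$ with $\dot f\in N$. Apply the last
observation to the dense set of conditions that decide $\dot f(n)$. We see that, for each $n$,
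$Y$ allows only finitely many values of $\dot f(n)$. So $Y$ forces a ground model bound on
$\dot f$.

Finally, let $\dot O\in N$ be a name for a dense open set, and consider the system \eqref{name}.
For some $m$, a finite subset of $D_{c\rest m}$ is predense below $Y$.
So $Y$ forces that $c\in[c\rest m]\sbst\dot O$. Each dense open set in $N[G]$ has such a name,
and therefore $Y$ forces that $c$ is a Cohen real over $N[\dot G]$.
\end{proof}

\begin{lem}\label{decide}
For each Borel set $B\sbst P(\N)$, the conditions that are contained in $B$ or disjoint from $B$
form a dense subset of $\Q$.
\end{lem}
\begin{proof}
The family of sets $B$ with this property is closed under complements, and it contains the closed
sets by Lemma \ref{basic}(2). Assume that the sets $B_n$, $n\in\N$, belong to it.
Let $B=\bigcup_nB_n$ and $X\in\Q$. If some condition below $X$ is contained in some $B_n$,
we are done. Suppose that there is no such condition.

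Let $D^n$ consist of the conditions that are contained in or disjoint from $X$, and are also
contained in or disjoint from $B_n$. Each $D^n$ is dense. Apply Lemma \ref{fusion} with a model
that contains $X$ and all sets $D^n$. We get a condition $Y\sbst X$ which, for each $n$, is
covered by members of $D^n$. A member of $D^n$ that meets $Y$ is a subset of $X$. By our
assumption it is not contained in $B_n$, so it is disjoint from $B_n$.
Thus $Y\cap B=\emptyset$.
\end{proof}

\begin{cor}\label{unsplit}
Let $G$ be $\Q$-generic over $V$. In $V[G]$ there is $g\in P(\N)$ such that no Borel set coded in
$V$ splits $\{g+\{n\}:n\in\N\}$.
\end{cor}
\begin{proof}
We reinterpret closed and Borel sets in $V[G]$ by their codes. Inclusions between such sets are
$\Pi^1_1$ statements, and hence are absolute. By compactness there is a point $g$ that belongs to
all members of $G$. Let $B$ be a Borel set coded in $V$. By Lemma \ref{decide}, some $X\in G$ is
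contained in $B$ or disjoint from $B$. By Lemma \ref{basic}(1), the conditions $Z$ such that
$Z+E(M,1)\sbst X$ for some $M$ are dense below $X$, so one of them is in $G$.
Therefore $g+\{n\}\in X$ for all but finitely many $n$.
\end{proof}

We use the following standard facts on countable support iterations of proper forcing notions.
\begin{enumerate}
\item If all iterands are $\NN$-bounding, then the iteration is proper and $\NN$-bounding
(Shelah; see \cite[\S6.3.A]{BJ}).
\item If all iterands preserve Cohen reals, then so does the iteration, and the set of ground
model reals is nonmeager in the extension (see \cite[\S6.3.C]{BJ}, where this property is called
preservation of $\sqsubseteq^{\mathrm{Cohen}}$).
\item Assume that CH holds in the ground model, that the length is $\omega_2$, and that each
iterand is forced to have size at most $\fc$. Then cardinals are preserved, $\fc\le\aleph_2$ in
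the extension, and each real of the extension appears at some stage $\alpha<\omega_2$
(see \cite[\S2]{Abraham}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{category}]
Start with a model of CH, and iterate $\Q$ with countable support $\omega_2$ times.
At each stage, $\Q$ is defined in the current model, and it has size $\fc$ there.
By Corollary \ref{pres} and facts (1) and (2), the $\aleph_1$ reals of the ground model witness
that $\fd=\non(\cM)=\aleph_1$ in the final model.
Hence $\cof(\cM)=\max\{\fd,\non(\cM)\}=\aleph_1$ (see \cite{BJ, Blass} for this equality).

Consider $\aleph_1$ Borel subsets of $P(\N)$ in the final model. By fact (3), all their codes have
appeared by some stage $\alpha<\omega_2$. By Corollary \ref{unsplit}, the next step adds an
infinite set that is split by none of them. Membership in a coded Borel set is absolute, so this
remains true in the final model. By Corollary \ref{reduce},
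$\aleph_1<\fz\le\fc\le\aleph_2$.
\end{proof}

Theorems \ref{measure} and \ref{category} together settle Problem \ref{main}.

\section{Consequences and open problems}

Each cardinal in Cicho\'n's diagram, other than $\non(\cN)$ and $\cof(\cN)$, is at most
$\cof(\cM)$. Combining our results with Sobota's bound \cite{Sobota}, we get the complete list of
upper bounds in the diagram.

\begin{cor}
Let $\mathfrak{x}$ be one of the ten cardinal characteristics in Cicho\'n's diagram. The following are
equivalent:
\begin{enumerate}
\item ZFC proves that if $\mathfrak{x}<\aleph_\omega$, then $\fz\le\mathfrak{x}$;
\item ZFC proves that if $\mathfrak{x}=\aleph_1$, then $\fz=\aleph_1$;
\item $\mathfrak{x}$ is $\cof(\cN)$.
\end{enumerate}
\end{cor}

In particular, the term $\fb$ cannot be dropped from the Brian--Dow bound, and neither
$\cof(\cM)<\fc$ nor $\non(\cN)<\fc$ implies that there is an Efimov space of weight smaller than
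$\fc$. Our results do not decide Efimov's problem itself.

Ciesielski and Pawlikowski \cite{CP} proved that if $\cof(\cN)=\aleph_1$, then some Boolean
algebra of size $\aleph_1$ is not the union of a strictly increasing sequence of subalgebras.
Sobota \cite{Sobota} obtained from the same hypothesis a Boolean algebra of size $\aleph_1$ with
the Nikodym property. In both theorems, measure cannot be replaced by category.

\begin{cor}
It is consistent that $\cof(\cM)=\aleph_1$ and each Boolean algebra of size $\aleph_1$
\begin{enumerate}
\item has a countably infinite homomorphic image,
\item is the union of a strictly increasing sequence of subalgebras, and
\item has neither the Nikodym property nor the Grothendieck property.
\end{enumerate}
\end{cor}
\begin{proof}
In the model of Theorem \ref{category}, the Stone space of such an algebra contains a nontrivial
convergent sequence. Restriction of clopen sets to the closure of this sequence gives (1), and (1)
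implies (2). A nontrivial convergent sequence in the Stone space rules out both properties in (3);
see \cite{SZreal}.
\end{proof}

With $\fd$ in place of $\cof(\cM)$, the consistency of (3) is due to Sobota and Zdomskyy
\cite{SZreal}. They also proved \cite{SZext} that if a proper forcing notion has the Laver property
and keeps the ground model reals nonmeager, then $P(\N)\cap V$ has the Nikodym and Grothendieck
properties in the extension. By Corollary \ref{pres} and the next result, the Laver property cannot
be replaced there by $\NN$-bounding.

\begin{cor}
Assume CH. Then $\Q$ adds a nontrivial convergent sequence to the Stone space of $P(\N)\cap V$.
\end{cor}
\begin{proof}
In $V$, apply Lemma \ref{borel} to $\cA=P(\Sigma)$. The Borel sets appearing in \eqref{bad} are
empty, and they remain empty in $V[G]$. So for each $y\in P(\N)$ in $V[G]$, $\Phi(y)$ is an
ultrafilter of the algebra $P(\Sigma)\cap V$. For $g$ as in Corollary \ref{unsplit}, the
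ultrafilters $\Phi(g+\{n\})$ are distinct, and each $a\in P(\Sigma)\cap V$ belongs to finitely
many or to cofinitely many of them. Thus they converge.
\end{proof}

Let $\fs_{\mathrm{Bor}}$ be the minimal size of a family of Borel sets such that each infinite
subset of $P(\N)$ is split by one of them. Then $\fs\le\fs_{\mathrm{Bor}}\le\sR$, and
Corollary \ref{reduce} says that $\fz=\aleph_1$ implies $\fs_{\mathrm{Bor}}=\aleph_1$.
The proof of Lemma \ref{borel} does not produce Borel sets for larger families, and we have no
converse to Corollary \ref{reduce}.

\begin{prob}
Is $\fs_{\mathrm{Bor}}\le\fz$ provable in ZFC? Does $\fs_{\mathrm{Bor}}=\aleph_1$ imply
$\fz=\aleph_1$?
\end{prob}

\end{document}
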